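\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Set}{\mathbf{Set}}
\newcommand{\SET}{\mathbf{SET}}
\newcommand{\Trip}{\mathbf{Trip}}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\Doc}{\mathbf{Doc}}
\newcommand{\Ex}{\mathbf{Ex}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\Lan}{\operatorname{Lan}}
\newcommand{\fam}{\operatorname{fam}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ve}{\varepsilon}
\newcommand{\To}{\Rightarrow}
\newcommand{\mono}{\rightarrowtail}
\newcommand{\tot}{{\textstyle\int}P}
\newcommand{\pt}[1]{\underline{#1}}
\newcommand{\ad}[1]{\smallskip\noindent\emph{Ad #1.}}

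\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The Exact Scope of the\\ Tripos-to-Topos Biadjunction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Frey showed that the tripos-to-topos construction is an oplax left biadjoint
with respect to morphisms that need not preserve existential quantification.
We extend this theorem to doctrines for regular logic and exact categories,
under a condition that is both necessary and sufficient: the existence of
enough weakly complete objects. For toposes this gives a converse, so that the
universal property characterizes triposes. We also extend the biadjunction to
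tripos morphisms that need not preserve products, meets or reindexing.

In addition we show that a tripos over $\Set$ which generates a Grothendieck
topos is localic. This answers a question of Hyland, Johnstone and Pitts.
\end{abstract}

\tableofcontents

\section{Introduction}

A tripos is an indexed Heyting algebra $P$ that interprets higher order logic.
Hyland, Johnstone and Pitts~\cite{hjp} proved that its partial equivalence
relations form a topos $TP$, and obtained localic toposes and realizability
toposes in this way. It was found later that parts of the theory need much less
than a tripos.
\begin{itemize}
\item Pitts~\cite{pitts} identified a weaker comprehension axiom which is
equivalent to $TP$ being a topos.
\item If $P$ only interprets regular logic, in which case we call it a
\emph{doctrine}, then $TP$ is still an exact category. Maietti and
Rosolini~\cite{mr} proved that $T$ is left biadjoint to the functor $S$ sending
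an exact category to its doctrine of subobjects. Their morphisms are the
\emph{regular} ones, which preserve $\wedge$, $\top$, $=$ and $\exists$.
\end{itemize}
Direct images of geometric morphisms are usually not regular. They are only
\emph{cartesian}, meaning that they preserve $\wedge$ and $\top$, and on such
morphisms $T$ respects composition only up to a non-invertible 2-cell. The main
theorem of Frey~\cite{frey} says that a universal property survives:
\begin{quote}
The functor $S:\Top\to\Trip$, from toposes and finite limit preserving functors
to triposes and cartesian morphisms, has a \emph{special left biadjoint}, given
by $T$.
\end{quote}
Here `special' refers to a form of oplaxness in which the constraint cells
become invertible at regular morphisms. Frey's proof passes through the
internal higher order logic of an intermediate category, so it applies neither
to Pitts's generalized triposes nor to doctrines.

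The present article determines how far the theorem extends. We use the
\emph{weakly complete objects} of~\cite{hjp}: the partial equivalence relations
into which every partial functional relation is represented by an arrow of the
base. A doctrine has \emph{enough} of them if every object of $TP$ is isomorphic
to one. The results are as follows.
\begin{itemize}
\item \emph{Objects.} Let $\bE$ be a class of exact categories containing the
toposes and closed under equivalence, and let $\bD\supseteq S(\bE)$ be a class
of doctrines. Then $S:\bE\to\bD$ has a special left biadjoint \emph{if and only
if} every $P\in\bD$ has enough weakly complete objects and satisfies
$TP\in\bE$ (Theorem~\ref{thm:main}). One may take for $\bE$ all exact
categories with enough injectives, so no higher order structure is needed, and
not even implication.
\item \emph{The converse of Frey's theorem.} For $\bE=\Top$, the special left
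biadjoint exists if and only if $\bD$ consists of triposes
(Corollary~\ref{cor:converse}). Thus the tripos axioms, which are too strong
for the purpose of obtaining a topos, are exactly what the universal property
requires.
\item \emph{Morphisms.} On triposes the biadjunction extends to morphisms that
preserve only truth and entailment, and to all functors between toposes that
preserve monomorphisms (Theorem~\ref{thm:weak}). The class of 1-cells at which
constraints are required to be invertible then has to shrink
(Example~\ref{ex:hamming}).
\item \emph{Uniqueness over $\Set$.} A Grothendieck topos or a realizability
topos arises from at most one tripos over $\Set$, which in the first case is
localic (Theorem~\ref{thm:unique}). The question for localic toposes goes back
to \cite[p.~228]{hjp} and is recorded as open in \cite[Section~3]{fs}.
\end{itemize}

The closest earlier work beyond \cite{frey} and \cite{mr} is Frey's later
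article~\cite{freyloc}. It considers indexed frames on a fixed finite limit
base, interprets the functors induced by cartesian morphisms of triposes as
right derived functors, and gives a sufficient condition for such derived
functors to exist, in terms of `proto-fibrant' objects. I owe to that article
the idea of treating the induced functors as Kan extensions. Dagnino and
Pasquali~\cite{dp} prove a related equivalence for a different problem: the
Cauchy-complete objects of a relational doctrine are reflective precisely when
there are singleton objects. To my knowledge the biadjunction beyond triposes,
the necessity of weak completeness and the extension to non-cartesian morphisms
are new.

\subsection{Overview of the article}

Section~\ref{sec:preeq} reduces special biadjunctions to a universal property
that can be tested one object at a time. Section~\ref{sec:doc} recalls
doctrines and their exact completions. Section~\ref{sec:wc} explains how to
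recognize weakly complete objects and how they compute Kan extensions.
Section~\ref{sec:main} contains the main theorems, and
Section~\ref{sec:epilogue} treats triposes over $\Set$.

\subsection{Conventions, preliminaries}

\noindent\textbf{Notation, terminology.}
Juxtaposition denotes composition of 1-cells and whiskering, and a dot denotes
vertical composition of 2-cells. In such composites $S$ and $T$ apply only to
the symbol that follows them. A functor is \emph{cartesian} if it preserves
finite limits, and \emph{regular} if it also preserves \emph{covers}, that is,
regular epimorphisms. Exact means Barr-exact, and topos means elementary topos.

\medskip
\noindent\textbf{Size issues.}
We use the axiom of choice. The objects of our 2-categories are small, and large
examples are accommodated by a Grothendieck universe, as in~\cite{frey}. We
write $\SET$ for the category of all sets. For a limit ordinal $\lambda$, the
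sets of rank $<\lambda$ form a small topos $\cV_\lambda$.

\section{Pre-equipments}\label{sec:preeq}

\subsection{Special biadjunctions}

We recall the definitions of \cite[Section~2]{frey}, which build on Verity's
work~\cite{verity}. A \emph{pre-equipment} is a 2-category with a class of
\emph{regular} 1-cells that contains the identities and is closed under
composition and isomorphism. A \emph{special functor} $T$ is an oplax functor
that preserves regular 1-cells, whose constraints $\tau_P:T\id_P\To\id$ are
invertible, and whose constraints $\tau_{g,f}:T(gf)\To Tg\,Tf$ are invertible
for regular $g$. A \emph{special transformation} is an oplax transformation
with regular components whose constraints at regular 1-cells are invertible.

Fix a strict 2-functor $S:\bB\to\bA$ between pre-equipments that preserves
regular 1-cells. A \emph{special left biadjoint} of $S$ consists of a special
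functor $T:\bA\to\bB$, special transformations $\eta:\id\to ST$ and
$\ve:TS\to\id$, and invertible modifications with components
\[
\mu_E:\id_{SE}\To S\ve_E\,\eta_{SE},\qquad
\nu_P:\ve_{TP}\,T\eta_P\To\id_{TP},
\]
subject to two axioms. We write out the equations that we need. The constraints
at $f:P\to Q$ and $h:E\to E'$ have the types
$\eta_f:\eta_Qf\To STf\,\eta_P$ and $\ve_h:\ve_{E'}\,TSh\To h\ve_E$. For
$\alpha:f\To f'$ and composable $f,g$, the transformation axioms for $\eta$ are
\begin{equation}\label{eq:eta}
\begin{gathered}
(ST\alpha\,\eta_P)\cdot\eta_f=\eta_{f'}\cdot(\eta_Q\alpha),\qquad
(S\tau_P\,\eta_P)\cdot\eta_{\id_P}=\id,\\
(S\tau_{g,f}\,\eta_P)\cdot\eta_{gf}=(STg\,\eta_f)\cdot(\eta_gf).
\end{gathered}
\end{equation}
For $f:P\to SE$, a 2-cell $\alpha$ between such 1-cells, and $h:E\to E'$, put
\begin{gather*}
f^\sharp=\ve_E\,Tf,\qquad \alpha^\sharp=\ve_E\,T\alpha,\qquad
v_f=(S\ve_E\,\eta_f)\cdot(\mu_Ef):f\To Sf^\sharp\,\eta_P,\\
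\gamma_{h,f}=(\ve_h\,Tf)\cdot(\ve_{E'}\tau_{Sh,f}):(Sh\,f)^\sharp\To hf^\sharp.
\end{gather*}
The \emph{transpose} of $\theta:f^\sharp\To g$ is
$\theta^\flat=(S\theta\,\eta_P)\cdot v_f$. The modification axioms for $\mu$
and $\nu$, and the two biadjunction axioms, now read
\begin{align}
\ve_h^\flat&=Sh\,\mu_E,\tag{M1}\\
(Tf\,\nu_P)\cdot\gamma_{Tf,\eta_P}\cdot\eta_f^\sharp
 &=(\nu_Q\,Tf)\cdot(\ve_{TQ}\tau_{\eta_Q,f})\qquad(f:P\to Q),\tag{M2}\\
\nu_P^\flat&=\id_{\eta_P},\tag{B1}\\
(\ve_E\nu_{SE})\cdot\gamma_{\ve_E,\eta_{SE}}\cdot\mu_E^\sharp
 &=\ve_E\tau_{SE}.\tag{B2}
\end{align}
In (M2) and (B2) an invertible constraint of $T$ has been moved to the right
hand side.

The equations \eqref{eq:eta} and the interchange law alone imply
\begin{align}
(\theta'\cdot\theta\cdot\alpha^\sharp)^\flat
 &=(S\theta'\,\eta_P)\cdot\theta^\flat\cdot\alpha,\label{eq:r1}\\
\bigl((\theta\,Tf)\cdot(\ve_E\tau_{g,f})\bigr)^\flat
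 &=(Sk\,\eta_f)\cdot(\theta^\flat f),\label{eq:r2}
\end{align}
where in the second line $f:P\to Q$, $g:Q\to SE$ and $\theta:g^\sharp\To k$.
If (M1) holds, then \eqref{eq:r2} gives $\gamma_{h,f}^\flat=Sh\,v_f$, and hence
\begin{equation}\label{eq:r3}
\bigl((h\theta)\cdot\gamma_{h,f}\bigr)^\flat=Sh\,\theta^\flat
\qquad(\theta:f^\sharp\To g).
\end{equation}

\subsection{Special universal arrows}

Lax adjoints were described through Kan extensions by Bunge~\cite{bunge}; see
also Johnstone's semi-oplax adjunctions~\cite{johnstone}. We need a version of
this idea for pre-equipments, in both directions.

\begin{definition}
Let $\eta:P\to SL$ be a 1-cell. An \emph{extension} of $f:P\to SE$ along $\eta$
is a pair $(g:L\to E,\ u:f\To Sg\,\eta)$ such that, for every $g':L\to E$, the
map $\theta\mapsto(S\theta\,\eta)\cdot u$ is a bijection from 2-cells $g\To g'$
to 2-cells $f\To Sg'\,\eta$. We call $\eta$ \emph{special universal} for $S$ if
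it is regular and the following hold.
\begin{itemize}
\item[(U1)] Every $f:P\to SE$ has an extension.
\item[(U2)] If $(g,u)$ is an extension of $f$ and $h:E\to E'$ is regular, then
$(hg,Sh\,u)$ is an extension of $Sh\,f$.
\item[(U3)] The pair $(\id_L,\id_\eta)$ is an extension of $\eta$.
\item[(U4)] If $(g,u)$ is an extension of a regular $f$, then $g$ is regular
and $u$ is invertible.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:criterion}
The functor $S$ has a special left biadjoint if and only if every $P\in\bA$
admits a special universal arrow. These arrows are the components of the unit,
and $Tf$ is an extension of $\eta_Qf$ along $\eta_P$ for every $f:P\to Q$.
\end{lemma}

\begin{proof}
Suppose that special universal arrows $\eta_P:P\to STP$ are given.

\emph{The functor and the unit.} For $f:P\to Q$ choose an extension
$(Tf,\eta_f)$ of $\eta_Qf$. The equations~\eqref{eq:eta} then define
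$T\alpha$, $\tau_P$ and $\tau_{g,f}$ uniquely. A 2-cell $\theta$ out of $Tf$ is
determined by $(S\theta\,\eta_P)\cdot\eta_f$. This gives functoriality on
2-cells, naturality of $\tau$, and coherence: both sides of the associativity
law yield
\[
(STh\,STg\,\eta_f)\cdot(STh\,\eta_g\,f)\cdot(\eta_h\,gf),
\]
and both unit composites yield $\eta_f$. So $T$ is an oplax functor and $\eta$
an oplax transformation. By (U4), $Tf$ is regular and $\eta_f$ is invertible for
regular $f$. By (U3), $\tau_P$ is invertible. If $g:Q\to R$ is regular, then
$\eta_g$ is invertible, so (U2) shows that
$(Tg\,Tf,(STg\,\eta_f)\cdot(\eta_gf))$ is an extension of $\eta_Rgf$. Hence
$\tau_{g,f}$ is invertible, and $T$ and $\eta$ are special.

\emph{The counit and the modifications.} Choose an extension $(\ve_E,\mu_E)$ of
$\id_{SE}$. By (U4), $\ve_E$ is regular and $\mu_E$ is invertible. By (U2),
$(f^\sharp,v_f)$ is therefore an extension of $f$ for each $f:P\to SE$. In other
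words, transposition is bijective. Define $\ve_h$ by (M1) and $\nu_P$ by (B1).
Then $\nu_P$ is invertible by (U3), and $\ve_h$ is invertible for regular $h$ by
(U2).

\emph{The axioms.} Five equations remain, the first three of which say that
$\ve$ is an oplax transformation. By \eqref{eq:eta}--\eqref{eq:r3}, the two
sides of each have the same transpose, shown in the right column. Here
$\beta:h\To h'$.
\[
\begin{array}{l@{\qquad\qquad}l}
(\beta\ve_E)\cdot\ve_h=\ve_{h'}\cdot(S\beta)^\sharp & (Sh'\,\mu_E)\cdot S\beta\\
\ve_{kh}=(k\ve_h)\cdot\gamma_{k,Sh} & Sk\,Sh\,\mu_E\\
\ve_{\id_E}=\ve_E\tau_{SE} & \mu_E\\
\text{(M2)} & \eta_f\\
\text{(B2)} & \mu_E
\end{array}
\]

\medskip
Conversely, suppose that a special left biadjoint is given. For $g:TP\to E$ put
\[
c_g=(g\nu_P)\cdot\gamma_{g,\eta_P}:(Sg\,\eta_P)^\sharp\To g .
\]
This is natural in $g$, and $c_g^\flat=\id$ by \eqref{eq:r3} and (B1). Thus
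$(c_g\cdot\alpha^\sharp)^\flat=\alpha$ for each $\alpha:f\To Sg\,\eta_P$. For
$\theta:f^\sharp\To g$, naturality gives
$c_g\cdot(\theta^\flat)^\sharp=\theta\cdot c_{f^\sharp}\cdot v_f^\sharp$. So
transposition is bijective provided that $c_{f^\sharp}\cdot v_f^\sharp=\id$.

The cells $\gamma_{h,f}$ are natural in $f$. Associativity of $\tau$ and the
composition axiom for $\ve$ give
\begin{align*}
\gamma_{kh,f}&=(k\gamma_{h,f})\cdot\gamma_{k,Sh\,f},\\
(h\ve_E\tau_{g,f})\cdot\gamma_{h,gf}
&=(\gamma_{h,g}\,Tf)\cdot(\ve_{E'}\tau_{Sh\,g,f}).
\end{align*}
Abbreviate $\ve_E,\eta_{SE},\mu_E,\nu_{SE}$ by $\ve,\eta,\mu,\nu$. We use in
turn the first identity and naturality of $\gamma$, then (M2), then the second
identity and naturality of $\tau$, and finally (B2):
\begin{align*}
c_{f^\sharp}\cdot v_f^\sharp
&=\ve\bigl((Tf\,\nu_P)\cdot\gamma_{Tf,\eta_P}\cdot\eta_f^\sharp\bigr)
  \cdot\gamma_{\ve,\eta f}\cdot(\mu f)^\sharp\\
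&=(\ve\nu\,Tf)\cdot(\ve\,\ve_{TSE}\,\tau_{\eta,f})
  \cdot\gamma_{\ve,\eta f}\cdot(\mu f)^\sharp\\
&=\bigl(((\ve\nu)\cdot\gamma_{\ve,\eta}\cdot\mu^\sharp)\,Tf\bigr)
  \cdot(\ve\tau_{\id,f})\\
&=(\ve\tau_{SE}\,Tf)\cdot(\ve\tau_{\id,f})=\id .
\end{align*}
Hence $(f^\sharp,v_f)$ is an extension of $f$, which proves (U1). Extensions are
unique up to isomorphism, so it suffices to check (U2) and (U4) for this one.
For regular $h$ the cell $\gamma_{h,f}$ is invertible with transpose $Sh\,v_f$,
which gives (U2). Condition (U3) follows from (B1). For regular $f$, the 1-cell
$\ve_E\,Tf$ is regular and $\eta_f$ is invertible, which gives (U4).
\end{proof}

\section{Doctrines}\label{sec:doc}

\begin{definition}
Let $\CC$ be a category with finite products. A \emph{doctrine} over $\CC$ is a
contravariant functor $P$ from $\CC$ to meet-semilattices with top, whose
reindexing maps $k^*$ have left adjoints $\exists_k$. These must satisfy the
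Frobenius law, and the Beck--Chevalley condition
$\exists_{A\times l}(k\times X)^*=(k\times Y)^*\exists_{B\times l}$ for
$k:A\to B$ and $l:X\to Y$.

A doctrine is a \emph{tripos} if it takes values in Heyting algebras and their
homomorphisms, the $k^*$ have right adjoints satisfying the same
Beck--Chevalley condition, and there are \emph{weak power objects}: for each
$A$ there are $\mathfrak PA\in\CC$ and ${\ni_A}\in P(\mathfrak PA\times A)$ such
that every predicate on any $C\times A$ is $(k\times A)^*(\ni_A)$ for some
$k:C\to\mathfrak PA$.
\end{definition}

Doctrines are the elementary existential doctrines of~\cite{mr}. Triposes are
those of~\cite{frey}, except that we do not record a choice of weak power
objects, since morphisms ignore it.

\subsection{Morphisms of doctrines}

\begin{definition}
Let $P$ and $Q$ be doctrines over $\CC$ and $\DD$.
\begin{enumerate}
\item A \emph{weak morphism} $(F,\Phi):P\to Q$ is a functor $F:\CC\to\DD$
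with maps $\Phi:P(A)\to Q(FA)$ such that $\Phi\top=\top$, and such that
$\varphi\le k^*\psi$ implies $\Phi\varphi\le(Fk)^*\Phi\psi$.
\item It is \emph{cartesian} if $F$ preserves finite products and $\Phi$
commutes with finite meets and reindexing. It is \emph{regular} if moreover
$\Phi$ commutes with all $\exists_k$.
\item A 2-cell $(F,\Phi)\To(F',\Phi')$ is a natural transformation
$\theta:F\to F'$ with $\Phi\varphi\le\theta_A^*\Phi'\varphi$ for all
$\varphi\in P(A)$.
\end{enumerate}
\end{definition}

Doctrines and cartesian morphisms form a pre-equipment $\Doc$. Exact categories,
cartesian functors and natural transformations form a pre-equipment $\Ex$. In
both, the regular 1-cells are those that we have called regular. Frey's $\Trip$
and $\Top$ are the full sub-pre-equipments on triposes and toposes.

An exact category $E$ has a doctrine of subobjects $SE$. A functor $G:E\to E'$
that preserves monomorphisms induces a weak morphism $SG=(G,\,U\mapsto GU)$,
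which is cartesian or regular if $G$ is. This assignment is strictly
2-functorial.

\subsection{The exact completion}

Let $TP$ be the category of partial equivalence relations and functional
relations in $P$. We use it only through the following known properties. A
\emph{subquotient} is the codomain of a cover out of a subobject.

\begin{theorem}\label{thm:known}
Let $P$ be a doctrine over $\CC$.
\begin{enumerate}
\item The category $TP$ is exact. There is a regular morphism
$\eta_P:P\to STP$, with base functor $\Delta:\CC\to TP$, whose maps
$P(A)\to\Sub(\Delta A)$ are order isomorphisms. Every object of $TP$ is a
subquotient of some $\Delta A$.
\item For exact $E$, the functor $G\mapsto SG\,\eta_P$ is an equivalence from
the category $\Reg(TP,E)$ of regular functors to the category of regular
morphisms $P\to SE$.
\item Let $E$ be exact, let $D:\CC\to E$ preserve finite products, and let every
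object of $E$ be a subquotient of some $DA$. For $P=\Sub_E(D-)$, the induced
regular functor $TP\to E$ is an equivalence. In particular $TSE\simeq E$.
\item If $P$ is a tripos, then $TP$ is a topos.
\end{enumerate}
\end{theorem}

For 1 and 2 see \cite{pitts} and \cite[Corollary~3.4]{mr}, and for 4 see
\cite{hjp,pitts}. In 3, the functor sends a partial equivalence relation to its
quotient. It is essentially surjective by hypothesis, and it is full and
faithful because arrows of $E$ correspond to their graphs.

\medskip
The \emph{total category} $\tot$ has as objects the pairs $a=(A,\varphi)$ with
$\varphi\in P(A)$. Its arrows $(A,\varphi)\to(B,\psi)$ are the $k:A\to B$ with
$\varphi\le k^*\psi$. It has the terminal object $(1,\top)$ and the products
$(A\times B,\pi_1^*\varphi\wedge\pi_2^*\psi)$.

A weak morphism $f=(F,\Phi):P\to SE$ determines a functor $\bar f:\tot\to E$,
where $\bar f(A,\varphi)\mono FA$ represents $\Phi\varphi$ and
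$\bar f(A,\top)=FA$. If $f$ is cartesian, $\bar f$ preserves finite products. We
write
\[
J=\overline{\eta_P}:\tot\to TP .
\]
Theorem~\ref{thm:known}.1 has two consequences that we use constantly.
\begin{itemize}
\item The subobjects of $J(A,\varphi)$ are the $J(A,\varphi')$ with
$\varphi'\le\varphi$.
\item An arrow $k:A\to B$ is an arrow $(A,\varphi)\to(B,\psi)$ if and only if
$\Delta k$ maps $J(A,\varphi)$ into $J(B,\psi)$.
\end{itemize}

\begin{lemma}\label{lem:cells}
Let $f:P\to SE$ be a weak morphism and let $G:TP\to E$ preserve monomorphisms.
Then 2-cells $f\To SG\,\eta_P$ correspond bijectively to natural
transformations $\bar f\to GJ$, compatibly with vertical composition and with
postcomposition by functors that preserve monomorphisms.
\end{lemma}
\begin{proof}
A 2-cell is a natural family $FA\to G\Delta A$ that restricts to arrows
$\bar f(A,\varphi)\to GJ(A,\varphi)$. The restrictions are unique and natural,
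since $GJ(A,\varphi)\to G\Delta A$ is monic. Conversely, a natural
transformation $\bar f\to GJ$ arises in this way from its components at the
objects $(A,\top)$.
\end{proof}

In particular, a left Kan extension of $\bar f$ along $J$ is an extension of $f$
along $\eta_P$, whenever it is a 1-cell of the pre-equipment in question.

\section{Weakly complete objects}\label{sec:wc}

\begin{definition}
A \emph{complete presentation} of $X\in TP$ is an arrow $e:Jm\to X$, with
$m\in\tot$, such that every $w:Ja\to X$ equals $e\circ Jk$ for some $k:a\to m$.
No uniqueness is required. We say that $P$ has \emph{enough weakly complete
objects} if every object of $TP$ has a complete presentation.
\end{definition}

Such an $e$ is a cover, because some $w$ is. If $m=(A,\varphi)$, the kernel pair
of $e$ has the form $Jr\rightrightarrows Jm$ with $r=(A\times A,\rho)$. We call
$r$ the \emph{kernel} of the presentation. Then $X\cong(A,\rho)$, and the
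definition says that $(A,\rho)$ is weakly complete in the sense of~\cite{hjp}.

\subsection{Injective objects and weak power objects}

\begin{lemma}\label{lem:recognize}
Let $P$ be a doctrine.
\begin{enumerate}
\item Let $\mathcal I$ be a class of injective objects of $TP$ such that every
object embeds into a member of $\mathcal I$. Then $P$ has enough weakly complete
objects if and only if for each $Z\in\mathcal I$ there is $c:\Delta B\to Z$ such
that every arrow $\Delta C\to Z$ has the form $c\circ\Delta k$.
\item $P$ is a tripos if and only if $TP$ is a topos and $P$ has enough weakly
complete objects.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Ad 1.} Given a complete presentation $J(B,\psi)\to Z$, extend it to
$c:\Delta B\to Z$. Since $\Delta C=J(C,\top)$, this $c$ has the stated property.
Conversely, embed $X$ in $Z\in\mathcal I$, and let $e:Jm\to X$ be the pullback
of $c$. Any $w:J(C,\chi)\to X$ extends to an arrow $\Delta C\to Z$, which is
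$c\circ\Delta k$ for some $k$. Then $\Delta k$ maps $J(C,\chi)$ into $Jm$, and
$w=e\circ Jk$.

\ad{2} By Theorem~\ref{thm:known}.4 we may assume that $TP$ is a topos. Then
$P\cong\Sub(\Delta-)$ satisfies all the tripos axioms except possibly the
existence of weak power objects. The objects $\Omega^{\Delta A}$ are injective.
If $X$ is a quotient of $M\mono\Delta A$, then singleton, inverse image and
direct image give monomorphisms
$X\mono\Omega^X\mono\Omega^M\mono\Omega^{\Delta A}$. Arrows
$\Delta C\to\Omega^{\Delta A}$ correspond to predicates on $C\times A$,
naturally in $C$. So the condition of 1 for $Z=\Omega^{\Delta A}$ says precisely
that $A$ has a weak power object.
\end{proof}

The `only if' part of 2 goes back to~\cite{hjp}.

\subsection{Kan extensions}

\begin{lemma}\label{lem:kan}
Let $P$ have enough weakly complete objects.
\begin{enumerate}
\item Let $K:\tot\to E$ be any functor, and let $e:Jm\to X$ be a complete
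presentation with kernel $r$. A cocone $(q_w:Ka\to Y)_{w:Ja\to X}$ over the
comma category $J{\downarrow}X$ is a colimit if and only if $q_e$ is a
coequalizer of the reflexive pair $Kr\rightrightarrows Km$. The colimit exists
if the coequalizer does.
\item If $E$ is exact and $G:TP\to E$ is regular, then $(G,\id)$ is the
pointwise left Kan extension of $GJ$ along $J$.
\item If $E$ is exact and $f:P\to SE$ is cartesian, then the pointwise left Kan
extension $\Lan_J\bar f$ exists, is preserved by regular functors, and is
cartesian.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Ad 1.} The diagonal $m\to r$ is a common section of the two projections.
For any cocone, $q_e$ coequalizes the pair, since
$e\circ J\pi_1=e\circ J\pi_2$. It also determines the cocone, since
$q_{e\circ Jk}=q_e\circ Kk$. Conversely, let $q:Km\to Y$ coequalize the pair.
If $k,k':a\to m$ satisfy $e\circ Jk=e\circ Jk'$, then $\langle k,k'\rangle$ is
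an arrow $a\to r$, and so $q\circ Kk=q\circ Kk'$. Therefore
$q_{e\circ Jk}=q\circ Kk$ defines a cocone. Thus cocones correspond naturally to
coequalizing arrows.

\ad{2} The arrow $Ge$ is a cover with kernel pair $GJr\rightrightarrows GJm$.
Apply 1 to the cocone $(Gw)_w$.

\ad{3} Put $K=\bar f$. Let $m=(A,\varphi)$ and $r=(A\times A,\rho)$ be as above.
The fact that $Jr$ is an equivalence relation on $Jm$ is expressed by
\[
\begin{gathered}
\rho(x,y)\vdash\varphi(x)\wedge\varphi(y),\qquad \varphi(x)\vdash\rho(x,x),\\
\rho(x,y)\vdash\rho(y,x),\qquad \rho(x,y)\wedge\rho(y,z)\vdash\rho(x,z).
\end{gathered}
\]
A cartesian morphism preserves these judgments, so $Kr$ is an equivalence
relation on $Km$. Its quotient exists and is preserved by regular functors. By
1, the same holds for $L=\Lan_JK$. Write $q_w:Ka\to LX$ for the colimit cocones.
They satisfy $Lg\circ q_w=q_{gw}$. For \emph{every} complete presentation $e$
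with kernel $r$, the arrow $q_e$ is a cover with kernel pair $Kr$.

\emph{Terminal object.} The arrow $J(1,\top)\to1$ is a complete presentation. So
$L1$ is a quotient of $K(1,\top)\cong1$, and is terminal.

\emph{Products.} Let $e:Jm\to X$ and $e':Jm'\to X'$ be complete presentations,
with kernels $r$ and $r'=(A'\times A',\rho')$. Then $e\times e'$ is a complete
presentation of $X\times X'$, whose kernel is given by
$\rho(x,y)\wedge\rho'(x',y')$. Hence $q_{e\times e'}$ and $q_e\times q_{e'}$ are
covers out of $Km\times Km'$ with the same kernel pair. The comparison
$L(X\times X')\to LX\times LX'$ carries the first to the second, so it is
invertible.

\emph{Equalizers.} Let $i:Y\mono X$ be the equalizer of $g_1,g_2:X\to X'$.
Choose $k_1,k_2:m\to m'$ with $g_je=e'\circ Jk_j$, and put
\[
n=(A,\psi),\qquad \psi=\varphi\wedge\langle k_1,k_2\rangle^*\rho'.
\]
Then $Jn$ is the preimage of $Y$ under $e$. The restriction $d:Jn\to Y$ of $e$
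is a complete presentation: for $w:Ja\to Y$, any $k$ with $iw=e\circ Jk$ is an
arrow $a\to n$. Its kernel is given by $\rho(x,y)\wedge\psi(x)\wedge\psi(y)$.
Thus the cover $q_d$ has the same kernel pair as $q_e|_{Kn}=Li\circ q_d$. It
follows that $Li$ is monic and represents the image of $Kn$ under $q_e$.

Since $f$ is cartesian, $Kn\mono Km$ is the preimage of $Kr'$ under
$\langle Kk_1,Kk_2\rangle$. It is therefore the equalizer of the two arrows
$q_{e'}\circ Kk_j=Lg_j\circ q_e$. So $Kn$ is the preimage under $q_e$ of the
equalizer of $Lg_1$ and $Lg_2$. As covers are stable under pullback, its image
is that equalizer.
\end{proof}

\section{The tripos-to-topos construction}\label{sec:main}

\subsection{The biadjunction between doctrines and exact categories}

\begin{lemma}\label{lem:suff}
If $P$ has enough weakly complete objects, then $\eta_P$ is special universal
for $S:\Ex\to\Doc$.
\end{lemma}
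\begin{proof}
Lemmas~\ref{lem:cells} and~\ref{lem:kan}.3 give (U1) and (U2). By
Lemma~\ref{lem:kan}.2, $(G,\id)$ is an extension of $SG\,\eta_P$ for every
regular $G$. The case $G=\id$ is (U3). Every regular morphism $P\to SE$ is
isomorphic to some $SG\,\eta_P$ with $G$ regular, by
Theorem~\ref{thm:known}.2, and this gives (U4).
\end{proof}

For the converse we use Makkai's theorem~\cite{makkai}: \emph{for a small exact
category $E$, evaluation is an equivalence from $E$ to the category of functors
$\Reg(E,\SET)\to\SET$ that preserve small products and filtered colimits.}
Consequently, a regular functor $H:E\to E'$ between small exact categories is an
equivalence if precomposition with $H$ is an equivalence
$\Reg(E',\SET)\to\Reg(E,\SET)$.

The other ingredient is that infinite products of sets are regular functors, so
that (U2) forces extensions to commute with them. The argument is analogous to
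the classical one which detects finite generation of a module by tensoring it
with a product.

\begin{lemma}\label{lem:nec}
Let $\bE\subseteq\Ex$ be a full sub-pre-equipment containing all toposes, and
let $\eta':P\to SL$ be special universal for $S:\bE\to\Doc$.
\begin{enumerate}
\item There is an equivalence $H:TP\to L$ with $\eta'\cong SH\,\eta_P$.
\item $P$ has enough weakly complete objects.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Ad 1.} Theorem~\ref{thm:known}.2 gives a regular $H$ with
$\eta'\cong SH\,\eta_P$. Let $E$ be a topos. By (U2) and (U3), $(g,\id)$ is an
extension of $Sg\,\eta'$ for every regular $g:L\to E$. Hence the functor
$g\mapsto Sg\,\eta'$, from $\Reg(L,E)$ to regular morphisms $P\to SE$, is full
and faithful. By (U4) it is an equivalence. Comparing with
Theorem~\ref{thm:known}.2, we see that precomposition with $H$ is an
equivalence $\Reg(L,E)\to\Reg(TP,E)$.

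This applies to every $E=\cV_\lambda$. Any two functors from small categories to
$\SET$ take values in a common $\cV_\lambda$, so it also holds for $E=\SET$. By
Makkai's theorem, $H$ is an equivalence.

\ad{2} By 1, conditions (U1) and (U2) hold for $\eta_P$ whenever $E$ and $E'$
are toposes. Fix $X\in TP$, and let $(a_i,\ w_i:Ja_i\to X)_{i\in I}$ list all
objects of $J{\downarrow}X$. Choose a limit ordinal $\lambda$ of cofinality
$>|I|$ that exceeds the ranks of $I$, $\tot$ and $TP$ and of the base $\CC$.
Put $\cV=\cV_\lambda$. The product functor $\Pi:\cV^I\to\cV$ is defined, and it
is regular by the axiom of choice.

For $a=(A,\varphi)$ define a cartesian morphism $y_a:P\to S\cV$. Its base
functor is $\CC(A,-)$, and it sends $\psi\in P(B)$ to
$\{k:A\to B\mid\varphi\le k^*\psi\}$. Then $\bar y_a=(\tot)(a,-)$. The $y_{a_i}$
together form a cartesian morphism $f:P\to S(\cV^I)$. By Lemma~\ref{lem:cells}
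and the Yoneda lemma, its extension is the cartesian functor
$(TP(Ja_i,-))_{i\in I}$. By (U2), the extension of $S\Pi\,f$ is therefore
\[
G=\prod_{i\in I}TP(Ja_i,-),\qquad
u:\prod_{i\in I}(\tot)(a_i,-)\to GJ,\quad (k_i)_i\mapsto(Jk_i)_i .
\]

Consider the subfunctor $G_0\subseteq G$ generated by the image of $u$:
\[
G_0Y=\bigl\{(w\circ Jk_i)_i\ \big|\ b\in\tot,\ \ w:Jb\to Y,\ \ k_i:a_i\to b\bigr\}.
\]
We claim that $G_0$ is cartesian. Taking $b=(1,\top)$ shows that $G_01=G1$. Two
elements of $G_0Y$ and $G_0Y'$, witnessed by $b$ and $b'$, pair to an element of
$G_0(Y\times Y')$ witnessed by $b\times b'$. So $G_0$ preserves finite products.
Now let $Y'\mono Y$, and suppose that every $w\circ Jk_i$ factors through $Y'$.
The preimage of $Y'$ under $w$ has the form $Jb'\mono Jb$, and every $k_i$ is an
arrow $a_i\to b'$. This shows that $G_0Y'=G_0Y\cap GY'$. Since $G$ preserves
equalizers, so does $G_0$.

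As $u$ factors through $G_0J$, the universal property yields
$\theta:G\to G_0$. By its uniqueness clause, the composite of $\theta$ with the
inclusion is $\id_G$. Hence $G_0=G$. In particular $(w_i)_i\in G_0X$: there is a
single $w:Jb\to X$ such that each $w_i$ has the form $w\circ Jk_i$. This $w$ is
a complete presentation of $X$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\bE\subseteq\Ex$ and $\bD\subseteq\Doc$ be full sub-pre-equipments with
$S(\bE)\subseteq\bD$. Suppose that $\bE$ contains all toposes and is closed
under equivalence. Then the following are equivalent.
\begin{enumerate}
\item $S:\bE\to\bD$ has a special left biadjoint.
\item Every $P\in\bD$ has enough weakly complete objects and satisfies
$TP\in\bE$.
\end{enumerate}
In this case the left biadjoint sends $P$ to $TP$, and sends $f:P\to Q$ to the
pointwise left Kan extension of $\overline{\eta_Qf}$ along $J$.
\end{theorem}
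\begin{proof}
By Lemma~\ref{lem:criterion}, statement 1 says that each $P\in\bD$ has a special
universal arrow $P\to SL$ with $L\in\bE$. This implies 2 by
Lemma~\ref{lem:nec}, and follows from 2 by Lemma~\ref{lem:suff}. The description
of $Tf$ comes from Lemmas~\ref{lem:criterion} and~\ref{lem:kan}.3.
\end{proof}

\begin{corollary}\label{cor:converse}
Let $\bD\subseteq\Doc$ be a full sub-pre-equipment containing $S(\Top)$. Then
$S:\Top\to\bD$ has a special left biadjoint if and only if every object of
$\bD$ is a tripos.
\end{corollary}
\begin{proof}
Combine Theorem~\ref{thm:main} with Lemma~\ref{lem:recognize}.2.
\end{proof}

The case $\bD=\Trip$ is the main theorem of~\cite{frey}. Observe that the
converse does not assume the objects of $\bD$ to generate toposes, or the left
biadjoint to be given by partial equivalence relations.

\subsection{The biadjunction for weak morphisms}

In Lemma~\ref{lem:kan}, the existence of $\Lan_J\bar f$ depends on $f$ being
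cartesian only because exact categories may lack coequalizers. Toposes have
them, and this lets us enlarge the class of morphisms.

Call a functor between toposes \emph{strongly regular} if it is cartesian and
preserves coequalizers of reflexive pairs. Such functors are regular, and they
include inverse image functors and logical functors. Call a morphism
$f:P\to Q$ of triposes \emph{strongly regular} if it is regular and the regular
functor $Tf:TP\to TQ$ given by Theorem~\ref{thm:known}.2 is strongly regular.

\begin{definition}
The pre-equipment $\Top_w$ consists of toposes, functors that preserve
monomorphisms, and natural transformations. The pre-equipment $\Trip_w$ consists
of triposes, weak morphisms and 2-cells. In both, the designated 1-cells are the
strongly regular ones.
\end{definition}

\begin{theorem}\label{thm:weak}
The functor $S:\Top_w\to\Trip_w$ has a special left biadjoint. On cartesian
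1-cells, all its data restrict to those of the special left biadjoint of
$S:\Top\to\Trip$.
\end{theorem}
\begin{proof}
Let $\ve_E:TSE\to E$ be the equivalence of Theorem~\ref{thm:known}.3. By
Theorem~\ref{thm:known}.2 we have $\ve_{E'}\,TSh\cong h\ve_E$ for regular $h$,
and $\ve_{TP}\,T\eta_P\cong\id$. Hence $S$ preserves strongly regular 1-cells
and $\eta_P$ is strongly regular. By Lemma~\ref{lem:criterion}, it remains to
check (U1)--(U4) for $\eta_P$.

First we show that any functor $L:TP\to E$ has a reflection into the functors
that preserve monomorphisms. Let $\wp$ be the covariant power object functor of
$TP$, and let $s:\id\to\wp$ be the singleton transformation. Factor $Ls$
pointwise as
\[
L\twoheadrightarrow L^+\mono L\wp .
\]
If $i$ is monic, then $\wp i$ is split monic. So $L\wp i$ is monic, and so is
its restriction $L^+i$. Now let $G$ preserve monomorphisms and let
$\theta:L\to G$. Then $Gs\cdot\theta=\theta\wp\cdot Ls$, and $Gs$ is pointwise
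monic. Therefore $\theta$ factors uniquely through $L\twoheadrightarrow L^+$.

Let $f:P\to SE$ be a weak morphism. By Lemmas~\ref{lem:recognize}.2
and~\ref{lem:kan}.1, $L=\Lan_J\bar f$ exists and is computed by reflexive
coequalizers. By Lemma~\ref{lem:cells}, the composite $\bar f\to LJ\to L^+J$
makes $L^+$ an extension of $f$. This proves (U1). Strongly regular functors
preserve reflexive coequalizers and images, which proves (U2).

For regular $G$, Lemma~\ref{lem:kan}.2 shows that $(G,\id)$ is an extension of
$SG\,\eta_P$ in the present sense as well. This gives (U3). A strongly regular
$f:P\to SE$ is isomorphic to $SG\,\eta_P$ with $G=\ve_E\,Tf$ strongly regular,
which gives (U4).

If $f$ is cartesian, then $L$ is cartesian and we may take $L^+=L$. So the
extensions of cartesian morphisms are those of Theorem~\ref{thm:main}, and all
the remaining data are determined by them.
\end{proof}

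\subsection{Summary, examples}

Theorem~\ref{thm:main} shows that there is a largest special biadjunction of
Frey's kind between doctrines and exact categories. Its exact categories are the
$E$ for which $SE$ has enough weakly complete objects. Its doctrines are the $P$
for which both $P$ and $STP$ do. By Lemma~\ref{lem:recognize}.1 it includes every
exact category with enough injectives.

\begin{example}
Let $E$ be exact with enough injectives. Let $D:\CC\to E$ be as in
Theorem~\ref{thm:known}.3, and suppose that it has a right adjoint. The counit
of this adjunction supplies the arrows $c$ of Lemma~\ref{lem:recognize}.1, so
$\Sub_E(D-)$ belongs to the largest biadjunction.

For instance, $D$ may be the quotient functor of a Grothendieck abelian category
by a localizing subcategory. It may also be the identity of the category of
compact Hausdorff spaces, or of any Boolean pretopos, where the objects $X+1$
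are injective. In the abelian case the fibers need not even be distributive.
\end{example}

\begin{example}
Frey and Streicher \cite[Section~3]{fs} observe that the doctrine
$I\mapsto\Sub(I\times I)$ over $\Set$ generates the topos $\Set$, although it
has no generic predicate and so is not a tripos in our sense. By
Corollary~\ref{cor:converse}, Frey's theorem fails for every class containing
it. In particular it fails for the generalized triposes of~\cite{pitts}.
\end{example}

\begin{example}\label{ex:hamming}
Theorem~\ref{thm:weak} becomes false if all regular 1-cells are designated. Let
$P=S\cV_\omega$ be the tripos of subsets of finite sets, and let
$\cV=\cV_{\omega_1}$. For $n\ge1$ define a weak morphism $f_n:P\to S\cV$ by
\[
A\mapsto A^n,\qquad
(U\subseteq A)\mapsto\{x\in A^n\mid x_j\notin U\text{ for at most one }j\}.
\]
Together these form $f:P\to S(\prod_n\cV)$. Identify $TP$ with $\cV_\omega$. The
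set $2$ is injective, so its identity is a complete presentation, and
$L^+2\cong L2$ for every functor $L$.

The extension of $f_n$ thus sends $2$ to the quotient of $2^n$ generated by
Hamming distance $\le1$, which is a point. So the extension of $f$ sends $2$ to
the terminal object. But the extension of $S\Pi\,f$ sends $2$ to the quotient of
$\prod_n2^n$ that identifies two sequences when their Hamming distances are
bounded. This quotient separates the sequence of all zeros from the sequence of
all ones. Hence (U2) fails for $\eta_P$ and the regular functor $\Pi$. No other
arrow can be special universal, because the proof of Lemma~\ref{lem:nec}.1
involves only regular 1-cells and applies unchanged.
\end{example}

\section{Epilogue: Triposes over sets}\label{sec:epilogue}

We have seen that the special universal arrows into a topos come exactly from
the triposes that generate it. It is natural to ask how many of these there are
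over the base $\Set$. In this section $\Set$ may be the category of sets in a
universe or the category of all sets.

Call $D:\Set\to E$ a \emph{constant objects functor} if $E$ is a topos, $D$
preserves finite products, every object of $E$ is a subquotient of some $DI$,
and there is a \emph{generic} subobject $t\mono D\Sigma$. The last condition
means that every subobject of any $DI$ is $(Dp)^*t$ for some $p:I\to\Sigma$.
Over $\Set$ it is equivalent to the existence of weak power objects, by taking
$\mathfrak PA=\Sigma^A$ and $\Sigma=\mathfrak P1$. So by
Theorem~\ref{thm:known}, the triposes over $\Set$ that generate $E$ are the
$\Sub_E(D-)$ for such $D$. For $i\in I$ we write $\pt i:1\cong D1\to DI$, and
call these arrows the \emph{points} of $DI$.

\begin{lemma}\label{lem:points}
Let $D:\Set\to E$ be a constant objects functor.
\begin{enumerate}
\item For $i\ne i'$ the points $\pt i$ and $\pt{i'}$ are disjoint, and
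$D\varnothing\cong0$.
\item Let $I\neq\varnothing$ and $|K|>|\Sigma\times I|$. If $N\mono DK$ contains
all points, then $Dj$ factors through $N$ for some injection $j:I\to K$.
\item If $D':\Set\to E$ is another constant objects functor, then every natural
transformation $\alpha:D\to D'$ is invertible.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Ad 1.} Let $U\mono1$ be the equalizer of $\pt0,\pt1:1\to D2$. Apply $D$ to
the map $2\times I\times I\to I$ given by $(0,x,y)\mapsto x$ and
$(1,x,y)\mapsto y$. This shows that the two projections
$U\times DI\times DI\to DI$ agree. So every $DI$, and hence every object of $E$,
becomes subterminal in $E/U$. Applied to $\Omega$, this shows that $E/U$ is
degenerate, so $U\cong0$. Distinct elements of $I$ are separated by a map
$I\to2$, which gives the first claim. The second holds because
$D\varnothing\to1$ factors through $U$.

\ad{2} Write $N=(Dp)^*t$. Some fiber $p^{-1}(\sigma)$ has at least $|I|$
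elements; let $j$ inject $I$ into it. For $k$ in this fiber, $\pt k$ lies in
$N$, so $\pt\sigma$ lies in $t$. Now $D(pj)$ factors through $\pt\sigma$, and
therefore $Dj$ factors through $N$.

\ad{3} By naturality $\alpha$ preserves points, that is,
$\alpha_I\pt i=\pt i$. By 1 it is invertible at $\varnothing$. Let
$I\neq\varnothing$, and let $K$ be large enough for 2 to apply to both $D$ and
$D'$.

We first construct an arrow $\beta_I:D'I\to DI$ that preserves points. By
Lemma~\ref{lem:recognize}.2, the object $DK$ has a complete presentation
$e:M\to DK$, with $M\mono D'B$, relative to the tripos of $D'$. Lifting the
points of $DK$ gives a map $b:K\to B$ such that $\pt{b(k)}$ lies in $M$ and is
sent to $\pt k$ by $e$. Then $(D'b)^*M$ contains all points. By 2, $D'(bj)$
factors through $M$ for some injection $j:I\to K$. Choose a retraction $r$ of
$j$, and put $\beta_I=Dr\circ e\circ D'(bj)$.

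Since $I$ was arbitrary, we also have $\beta_K$. The equalizer of
$\beta_K\alpha_K$ and the identity contains all points. So
$\beta_K\alpha_K\circ Dj=Dj$ for some injection $j:I\to K$. If $r$ is a
retraction of this $j$, then
\[
(Dr\circ\beta_K\circ D'j)\circ\alpha_I=Dr\circ\beta_K\alpha_K\circ Dj=\id .
\]
In the same way $\alpha_K\beta_K\circ D'j'=D'j'$ for some injection $j'$ with
retraction $r'$, and $\alpha_I\circ(Dr'\circ\beta_K\circ D'j')=\id$.
\end{proof}

For a complete Heyting algebra $H$, let $\fam(H)$ be the localic tripos
$I\mapsto H^I$.

\begin{theorem}\label{thm:unique}
Let $P$ be a tripos over $\Set$.
\begin{enumerate}
\item If the fibers of $P$ are complete lattices, in particular if $TP$ is a
Grothendieck topos, then $P\cong\fam(H)$ with $H=\Sub_{TP}(1)$.
\item If $TP$ is equivalent to the realizability topos $\mathbf{RT}(\mathcal A)$
of a partial combinatory algebra $\mathcal A$, then $P$ is isomorphic to the
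realizability tripos of $\mathcal A$.
\end{enumerate}
\end{theorem}
\begin{proof}
Write $P\cong\Sub_E(D-)$ for a constant objects functor $D$.

\ad{1} We claim that $DI$ is the join of its points. For $I=\varnothing$ this is
Lemma~\ref{lem:points}.1. Otherwise take $K$ as in Lemma~\ref{lem:points}.2, let
$N\mono DK$ be the join of the points, and let $j$ be an injection, with
retraction $r$, such that $Dj$ factors through $N$. If $N'\mono DI$ contains all
points, then so does $(Dr)^*N'$, and hence $N\le(Dr)^*N'$. Thus
$\id=Dr\circ Dj$ factors through $N'$, which proves the claim.

The points are pairwise disjoint, and pullback preserves joins of subobjects in
a topos. So $U\mapsto(\pt i^*U)_{i\in I}$ is an order isomorphism
$\Sub(DI)\to H^I$, with inverse
$(V_i)_i\mapsto\bigvee_i\exists_{\pt i}V_i$. It is natural in $I$.

\ad{2} Take $E=\mathbf{RT}(\mathcal A)$. The constant objects functor $\nabla$ of
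the realizability tripos is full and faithful, and has a cartesian left adjoint
$\Gamma$ \cite{vo}. The functor $\Gamma D:\Set\to\Set$ preserves finite
products. Since $\Gamma$ is regular, every set $Y\cong\Gamma\nabla Y$ is a
subquotient of some $\Gamma DI$. Every subset $V\subseteq\Gamma DI$ is
$\Gamma U$, where $U$ is the pullback of $\nabla V$ along the unit
$DI\to\nabla\Gamma DI$. Hence $\Gamma t$ is generic, and $\Gamma D$ is a
constant objects functor.

By the proof of 1, the natural map $I\to\Gamma DI$ given by the points is
bijective. Its inverse transposes to a natural transformation $D\to\nabla$,
which is invertible by Lemma~\ref{lem:points}.3.
\end{proof}

Earlier characterizations of the localic triposes are in terms of implicative
algebras \cite[Theorem~4.13]{miquel} or of the category of assemblies
\cite[Theorem~5.2]{cmw}. Both of these depend on the presentation, whereas the
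hypothesis that $TP$ be a Grothendieck topos concerns the topos alone. Combined
with Section~\ref{sec:main}, the theorem shows that a doctrine over $\Set$ which
generates a Grothendieck topos has a special universal arrow if and only if it
is localic.

\begin{remark}
Frey and Streicher~\cite{fs} ask whether uniqueness holds for all toposes. If a
measurable cardinal is consistent, this cannot be proved in ZFC. Under that
assumption, a theorem of Woodin \cite[Theorem~3.1 and its proof]{goldberg} gives
a model with distinct normal ultrafilters $U,W$ on a cardinal $\kappa$ whose
ultrapower embeddings $j_U,j_W:V\to M$ have the same target.

Both embeddings are constant objects functors from the category of all sets to
the topos of sets of $M$. Indeed, every set of $M$ is contained in some
$j_U(I)$. The set $\{\sigma\in j_U(\wp\kappa)\mid\kappa\in\sigma\}$ is generic,
since the subset of $j_U(I)$ represented by $(R_\xi)_{\xi<\kappa}$ is classified
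by $i\mapsto\{\xi\mid i\in R_\xi\}$.

An isomorphism of the two triposes would send the atom
$\{\kappa\}\subseteq j_U(\kappa)$ to an atom $\{[h]_W\}\subseteq j_W(\kappa)$.
Reindexing along the inclusions $A\subseteq\kappa$ then shows that $A\in U$ if
and only if $h^{-1}(A)\in W$. This is impossible, because distinct normal
ultrafilters on $\kappa$ are incomparable in the Rudin--Keisler order. I do not
know whether ZFC alone provides a counterexample.
\end{remark}

\end{document}
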